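\documentclass[a4paper,11pt,english]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\gs}{\langle\sigma\rangle}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
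\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{Recovering hyperbolic curves from the action of a single Galois automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finitely generated field of characteristic zero. For an element $\sigma$ of its absolute Galois group, call $K_\sigma$ the fixed field of $\sigma$.
We prove that for almost all $\sigma$ Grothendieck's anabelian conjecture holds over $K_\sigma$ in its absolute form: every isomorphism between the \'etale fundamental groups of two hyperbolic curves over $K_\sigma$ comes from a unique isomorphism of the curves.
These ground fields are pseudo algebraically closed and their absolute Galois group is $\hat\Z$.
As a consequence, almost every element of the absolute Galois group of $\Q$ topologically generates its own centralizer in the Grothendieck--Teichm\"uller group.
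\end{abstract}

\section{Introduction}
Let $K$ be a finitely generated field of characteristic zero and let $G_K$ be its absolute Galois group.
By a curve we mean a smooth and geometrically connected curve. It is hyperbolic if its genus $g$ and its number $n$ of geometric points at infinity satisfy $2g-2+n>0$.

Grothendieck conjectured that a hyperbolic curve over $K$ is determined by its geometric fundamental group together with the outer action of $G_K$. This was proved by Nakamura, Tamagawa and Mochizuki (\cite{Nakamura}, \cite{Tamagawa}, \cite{Mochizuki}).
The analogous statement holds over finite fields (\cite{Tamagawa}, \cite{MochizukiCusp}), where the Galois action amounts to one automorphism, the Frobenius.
Does one Galois automorphism also suffice in characteristic zero?

Some automorphisms are certainly insufficient: the identity only detects the topological type of a curve, and complex conjugation only detects the topological type of a real curve.
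So we consider almost all automorphisms, in the sense of the Haar measure of $G_K$.
Write $K_\sigma$ for the subfield of $\bar K$ fixed by $\sigma$. Our answer is the following:

\begin{main}
Let $K$ be a finitely generated field of characteristic zero. For almost all $\sigma$ in $G_K$ the following holds: for all hyperbolic curves $X$ and $Y$ over $K_\sigma$ the natural map
$$\Isom_{K_\sigma}(X,Y)\longrightarrow \Isom\bigl(\pi_1(X),\pi_1(Y)\bigr)/\Inn\bigl(\pi_1(Y)\bigr)$$
is bijective. On the right-hand side we take all isomorphisms of profinite groups.
\end{main}

The curves can be affine or projective and of any genus. For projective curves of genus at least $4$ we also prove a version for the pro-$\ell$ fundamental group (see Theorem~\ref{prol}).
Moreover we determine the centralizer of $\sigma$ in the outer automorphism group of the geometric fundamental group and in the Grothendieck--Teichm\"uller group (see Corollaries~\ref{centralizer} and~\ref{GT}).
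The proof does not exhibit a specific $\sigma$, and we do not treat open homomorphisms other than isomorphisms.

The Main Theorem is not covered by the known extensions of Grothendieck's conjecture to larger ground fields.
For almost all $\sigma$ the field $K_\sigma$ is pseudo algebraically closed, so its non-trivial valuations have algebraically closed henselizations (see \cite{FriedJarden}). In particular it is not among the fields of \cite{Mochizuki} or \cite{Tsujimura}.
Kummer-faithful fields have been proposed as ground fields for anabelian geometry, and the fields $K_\sigma$ were studied for this reason by Asayama and Taguchi in \cite{AsayamaTaguchi}.
Asayama proved in \cite{Asayama} that almost all of them are Kummer-faithful if $K$ is a number field.
Over Kummer-faithful fields Hoshi proved the conjecture for affine curves and for those isomorphisms which are already known to preserve the geometric subgroup and the decomposition groups of the points (\cite{Hoshi}). For almost all $K_\sigma$ we remove all three restrictions.
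Corollary~\ref{GT} strengthens Jarden's description of the centralizer of almost every element within $G_\Q$ (\cite{Jarden}).
Related reconstruction problems are considered in \cite{Murotani} and \cite{Voloch}.

We study the Galois action on the pro-$\ell$ Alexander module of a curve, regarded as a vector bundle on the space of characters. This point of view comes from \cite{Ihara}, \cite{GabberLoeser} and \cite{EsnaultKerz}.
By combining Bogomolov's homotheties (applied to fundamental groups also in \cite{Litt}) with the singularity of the bundle at the trivial character, we show that the general fibre has large monodromy and essentially determines the character.
A random Galois element can distinguish such fibres. This forces an isomorphism which commutes with $\sigma$ to commute with an open subgroup of $G_K$, after correcting it by a profinite power of $\sigma$. Then Mochizuki's theorem applies.

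\section{Preliminaries}\label{preliminaries}

Fix a prime number $\ell$ and call $\varepsilon_\ell$ the $\ell$-adic cyclotomic character. The letter $L$ denotes a finite extension of $K$. Write $\gs$ for the closed subgroup generated by $\sigma$.

Let $C$ be a projective curve over $\bar K$ of genus at least $2$, with a base point. Write $\Delta_C$ for the maximal pro-$\ell$ quotient of its fundamental group and $T_C$ for the abelianization of $\Delta_C$, which is the Tate module of the Jacobian. Recall that the automorphism group of $C$ acts faithfully on $T_C$.
For $\tau$ in $G_K$ we have the conjugate curve $\tau C$ and an isomorphism $\tau_*:\Delta_C\to\Delta_{\tau C}$. If $C$ and its base point are defined over $L$ and $\tau$ is in $G_L$, then $\tau C=C$ and $\tau_*$ is the Galois action.

\begin{thm}[Bogomolov \cite{Bogomolov}, Faltings \cite{FaltingsWustholz}]\label{BF}
Let $A$ be a non-zero abelian variety over $L$. The image of $G_L$ in $\Aut(T_\ell A)$ contains an open subgroup of the group $\Z_\ell^*$ of homotheties. The representation $T_\ell A\otimes\Q_\ell$ is semisimple.
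\end{thm}

Bogomolov's result is stated for number fields, and the general case follows by specialization.

\begin{thm}[Mochizuki {\cite[Theorem A]{Mochizuki}}]\label{mochizuki}
Let $C$ and $C'$ be projective curves of genus at least $2$ over $L$. An isomorphism $\Delta_C\to\Delta_{C'}$ which commutes with the outer actions of $G_L$ is induced, up to an inner automorphism, by an $L$-isomorphism $C\to C'$.
\end{thm}

\begin{lem}\label{eigenvalues}
For almost all $\sigma$ in $G_K$ the following holds. Let $A$ be a non-zero abelian variety over some $L$, let $k>0$ be such that $\sigma^k$ is in $G_L$, and let $\alpha$ be an eigenvalue of $\sigma^k$ on $T_\ell A$. Then none of $\alpha$, $\varepsilon_\ell(\sigma)$, $\alpha/\varepsilon_\ell(\sigma)^k$ is a root of unity.
\end{lem}
\textit{Proof.}
By Weil restriction we may assume that $L=K$ and $k=1$. Since $K$ is countable we may fix $A$.
Multiply $\sigma$ by an element which acts on $T_\ell A$ as the homothety $c$. The three numbers get multiplied by $c$, $c^2$ and $c^{-1}$ respectively. So for a given $\sigma$ the assertion fails for only finitely many $c$. We conclude by Theorem~\ref{BF} and Fubini's Theorem.
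\hfill $\square$\newline

Let $T$ be a free $\Z_\ell$-module of finite rank. Set $\Lambda=\Z_\ell[[T]]$ and $R=\Lambda\otimes_{\Z_\ell}\Qlb$.
The ring $R$ is a regular noetherian Jacobson domain, and its maximal ideals correspond to the group $\cX(T)$ of continuous characters $T\to\Qlb^*$ (see \cite[Proposition A.2.2.3]{GabberLoeser} and \cite[\S 3.1]{EsnaultKerz}). We give $\cX(T)$ the Zariski topology.

For a saturated submodule $Q$ of $T$ write $Q^\perp$ for the group of characters which are trivial on $Q$. A \textit{torsion coset} is a set $\eta Q^\perp$ with $\eta$ of finite order. It is closed, irreducible and smooth, and its torsion points are dense (\cite[Lemma 3.1]{EsnaultKerz}). The characters in a proper torsion coset are all trivial on some fixed non-zero element of $T$.

\begin{thm}[Esnault--Kerz]\label{EK}
Let $T$ be the Tate module of an abelian variety over $L$. If a closed subset of $\cX(T)$ is stable under an open subgroup of $G_L$, then its irreducible components are torsion cosets.
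\end{thm}

Indeed \cite[Theorem 3.4]{EsnaultKerz} gives this conclusion for a closed set stable under a semisimple automorphism of $T$ whose eigenvalues have a common complex absolute value different from $1$. By Theorem~\ref{BF} we can use the homothety by a suitable integer $c>1$.

\medskip

Now let $C$ be a projective curve of genus $g\geq 4$. Write $\Delta=\Delta_C$, $T=T_C$ and $r=2g-2$.
The \textit{Alexander module} $M$ is the abelianization of the closed commutator subgroup of $\Delta$. It is a $\Lambda$-module by conjugation and it equals $H_1(\Delta,\Lambda)$.
Choose generators $a_i,b_i$ of $\Delta$ with the relation $\prod[a_i,b_i]=1$, and set $x_i=a_i-1$ and $y_i=b_i-1$ in $\Lambda$. The standard free resolution of $\Z_\ell$ over $\Z_\ell[[\Delta]]$ shows that $H_*(\Delta,\Lambda)$ is the homology of the complex
\begin{equation}\label{monad}
\Lambda\xrightarrow{\ (-y_1,\,x_1,\,\ldots,\,-y_g,\,x_g)\ }\Lambda^{2g}\xrightarrow{\ (x_1,\,y_1,\,\ldots,\,x_g,\,y_g)\ }\Lambda .
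\end{equation}
At a prime ideal which does not contain all $x_i,y_i$ the first map is split injective and the second is surjective, so $M$ is free of rank $r$. At the other primes $\Lambda$ has depth at least $2g$, so $M$ has depth at least $2$. Hence $M$ is torsion-free.

Thus $M$ gives a vector bundle on $\cU=\Spec R\setminus\{1\}$, which we also call $M$. Its fibre at a character $\chi\neq1$ is $V_\chi=H_1(\Delta,\chi)$.
Call $\Delta_n$ the kernel of $\Delta\to T/\ell^nT$. It is the pro-$\ell$ fundamental group of an \'etale cover $C_n$ of $C$, and by Shapiro's Lemma we have
\begin{equation}\label{shapiro}
T_{C_n}\otimes\Qlb=(T\otimes\Qlb)\oplus\bigoplus_{\chi^{\ell^n}=1,\ \chi\neq1}V_\chi .
\end{equation}
Call $\cU_0$ the punctured spectrum of the completion of $R$ at the trivial character. Write $\End^0$ for the endomorphisms of trace zero.

\begin{lem}\label{twosummands}
Any decomposition of the bundle $\End^0(M)$ over $\cU_0$ as a direct sum has at most two non-zero terms. Each non-zero term has rank at least $d=\frac{r(r-1)}{2}-1$.
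\end{lem}
\textit{Proof.}
The completion is $\Qlb[[x_1,y_1,\ldots,x_g,y_g]]$, so $\cU_0$ maps to $\mathbb P^{2g-1}$. By \eqref{monad} the bundle $M$ is the pull-back of the null-correlation bundle $\mathcal N$, whose fibre at a line $p$ of the standard symplectic space is $p^\perp/p$.
This bundle is homogeneous under $\Sp_{2g}$, and the stabilizer of $p$ acts on the fibre through the standard representation of $\Sp_r$.
So $\End^0(\mathcal N)$ is the sum of two irreducible homogeneous bundles: the symmetric square, of rank $r(r+1)/2$, and the primitive part of the exterior square, of rank $d$.

Let $E$ be one of them. An irreducible homogeneous bundle is stable by the theorem of Ramanan and Umemura (\cite{Umemura}). Hence $H^0(\End(E)(k))$ is zero for $k<0$ and consists of the scalars for $k=0$.
By flat base change the endomorphism ring of the pull-back of $E$ to $\cU_0$ is $\prod_{k\geq0}H^0(\End(E)(k))$, which is a local ring. The assertion follows from the Krull--Schmidt Theorem.
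\hfill $\square$

\section{The Galois action on the Alexander module}\label{method}

Let $A$ be an abelian variety over $L$ and call $N$ the kernel of the action of $G_L$ on $T_\ell A$.
Throughout this section the curves are projective of genus $g\geq4$, they are defined over $L$ together with their base points, and their Jacobians are isogeny factors of $A$.

Let $C$ be such a curve. The group $G_L$ acts semilinearly on $M$ and the subgroup $N$ acts linearly. For a torsion character $\chi\neq1$ call $\fh_\chi$ the derived Lie algebra of the Zariski closure of $N$ in $\GL(V_\chi)$.
The aim of the section is the next theorem, which does not involve $\sigma$.

\begin{thm}\label{technical}
One can attach to $C$ elements $t_C(\nu)$ of $R$, for $\nu$ in $N$, with the following properties.
\begin{enumerate}
\item Say that a torsion character $\chi\neq 1$ is \emph{good} if $\fh_\chi$ is simple, if it acts irreducibly on $V_\chi$, and if every $\nu$ in $N$ acts on $\fh_\chi$ with trace $t_C(\nu)(\chi)$. There is a finite subset $\Sigma$ of $T_C\setminus\{0\}$ such that every torsion character which is non-trivial on each element of $\Sigma$ is good.
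\item If $\tau$ in $G_K$ normalizes $G_L$ and $N$, then $t_{\tau C}(\tau\nu\tau^{-1})(\chi\circ\tau_*^{-1})=t_C(\nu)(\chi)$.
\item Let $C'$ be a second curve of the same genus and consider the closed set
$$Z(C,C')=\bigl\{(\chi,\chi')\in\cX(T_C\oplus T_{C'})\ :\ t_C(\nu)(\chi)=t_{C'}(\nu)(\chi')\text{ for all }\nu\in N\bigr\}.$$
Every irreducible component of $Z(C,C')$ either lies over a proper torsion coset of $\cX(T_C)$ or is given by an equation
$$\chi=\eta\cdot(\chi'\circ u),$$
where $\eta$ is a torsion character and $u:T_C\to T_{C'}$ is an isomorphism which commutes with an open subgroup of $G_L$.
\end{enumerate}
\end{thm}

Call $F$ the field of fractions of $R$. We denote generic fibres by the subscript $F$.

\begin{defi}
Let $E$ be a vector bundle on the complement in $\Spec R$ of finitely many torsion points, with a semilinear action of an open subgroup of $G_L$. We say that $E$ has \textit{weight zero} if for every torsion point $\chi$ of its domain and every sufficiently large $n$ the following holds: in some open subgroup of $G_L$ fixing $\chi$, the elements which act on $T_{C_n}$ as homotheties act trivially on the fibre of $E$ at $\chi$.
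\end{defi}

By \eqref{shapiro} the bundle $\End(M)$ has weight zero. The property passes to equivariant subbundles, to bundles of homomorphisms and to translates by torsion characters.

\begin{lem}\label{nopoles}
Let $E$ be a bundle of weight zero. A rational section $f$ of $E$ which is fixed by an open subgroup of $G_L$ is regular.
\end{lem}
\textit{Proof.}
Since $R$ is regular, it suffices to show that $f$ has no poles in codimension one. Suppose that $f$ has a pole of order $m>0$ along an irreducible divisor $D$.
The polar divisor of $f$ is stable under an open subgroup of $G_L$, so $D$ is a torsion coset by Theorem~\ref{EK}.
Hence we find a torsion point $\chi$ on $D$ and a local equation $z$ of $D$ such that $z^mf$ is regular and non-zero at $\chi$.

By Theorem~\ref{BF} for the Jacobian of $C_n$, with $n$ large, there is an element $h$ of $G_L$ which fixes $f$ and $\chi$, acts trivially on the fibre of $E$ at $\chi$, and acts on $T$ as a homothety $c$ of infinite order. Replacing $h$ by a power, we may assume that it preserves $D$.

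The cotangent space at $\chi$ is spanned by the elements $x\chi(x)^{-1}-1$ with $x$ in $T$, and $h$ sends such an element to $(x\chi(x)^{-1})^c-1$. So $h$ acts on the cotangent space as $c$. Because $D$ is smooth, the unit $h(z)/z$ takes the value $c$ at $\chi$.
Thus $h$ multiplies the value of $z^mf$ at $\chi$ by $c^m\neq1$, which is impossible.
\hfill $\square$

\begin{lem}\label{infinite}
The image of $N$ in $\PGL(M_F)$ is infinite.
\end{lem}
\textit{Proof.}
Suppose that it is finite. Then $N$ acts through a finite group on $\End(V_\chi)$ for every $\chi\neq1$.
Let $n$ be large and set $B=T/\ell^nT$. Let $c$ be any element of $1+\ell^n\Z_\ell$. By Theorem~\ref{BF} there is $h$ in $G_L$ which acts on $T_\ell A$ as $c$. Replacing $h$ by its $\ell$-component, we may assume that it generates a pro-$\ell$ group.

Apply Theorem~\ref{BF} to the product of $A$ and the Jacobian of $C_n$. We deduce that some positive power of $h$ is the product of an element of $N$ and an element which acts on $T_{C_n}$ as a homothety.
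So for every character $\chi\neq1$ of $B$ the element $h$ acts on $\End(V_\chi)$ with finite order. Its trace $s(\chi)$ is a sum of $r^2$ roots of unity of $\ell$-power order.

The automorphism $h$ of $\Delta$ lifts to the free resolution of $\Z_\ell$. Since $h$ is trivial on $B$, we get a $\Z_\ell[B]$-linear endomorphism of the complex obtained from \eqref{monad} by tensoring with $\Z_\ell[B]$. Call $\theta\in\Z_\ell[B]$ its alternating trace. By computing traces on homology we have
$$\theta(\chi)=-\tr(h\mid V_\chi)\quad\text{for }\chi\neq1,\qquad\theta(1)=1-2gc+c^2,$$
where we used that $\varepsilon_\ell(h)=c^2$.
By Poincar\'e duality $V_{\chi^{-1}}$ is the dual of $V_\chi$ twisted by $\varepsilon_\ell$. Let $\theta^*$ be the image of $\theta$ under the inversion of $B$. Then the element $c^{-2}\theta\theta^*$ of $\Z_\ell[B]$ takes the value $s(\chi)$ at $\chi\neq1$, and at the trivial character it takes the value
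$$P(c)=(c+c^{-1}-2g)^2.$$
For $b$ in $B$ set $S(b)=\sum_{\chi\neq1}s(\chi)\chi(b)^{-1}$. By Fourier inversion $P(c)+S(b)$ belongs to $\ell^{2gn}\Z_\ell$.
In particular $S(b)$ lies in $\Q_\ell\cap\Z[\mu_{\ell^\infty}]=\Z$. Parseval's identity gives $\sum_bS(b)^2\leq r^4|B|^2$, so $|S(b)|\leq r^2\ell^{gn}$ for some $b$.
We conclude that $P$ takes at most $2r^2\ell^{gn}+1$ values modulo $\ell^{2gn}$ on $1+\ell^n\Z_\ell$.

On the other hand, let $c$ and $c'$ be congruent to $1+\ell^n$ modulo $\ell^{n+2}$. We have
$$P(c)-P(c')=(c-c')\Bigl(1-\frac1{cc'}\Bigr)\Bigl(c+\frac1c+c'+\frac1{c'}-4g\Bigr).$$
The second factor has valuation at most $n+1$, and for $n$ large the third has valuation $e=v_\ell(4g-4)$.
So $P(c)\equiv P(c')\pmod{\ell^{2gn}}$ implies $c\equiv c'\pmod{\ell^{(2g-1)n-e-1}}$. Hence $P$ takes at least $\ell^{(2g-2)n-e-3}$ values modulo $\ell^{2gn}$. Since $2g-2>g$, the two bounds are incompatible for $n$ large.
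\hfill $\square$\newline

Call $\fh_F$ the Lie algebra of the Zariski closure of $N$ in $\PGL(M_F)$, viewed inside $\End^0(M_F)$.

\begin{lem}\label{generic}
The Lie algebra $\fh_F$ is absolutely simple and it acts absolutely irreducibly on $M_F$. It is the generic fibre of a $G_L$-stable direct summand $\fh$ of the bundle $\End^0(M)$ on $\cU$.
\end{lem}
\textit{Proof.}
We first show that $N$ acts semisimply on $M_F$. Let $x$ be an endomorphism of $M$ in the $R$-span of $N$ such that $\tr(x\nu)=0$ for all $\nu$ in $N$.
For a torsion character $\chi\neq1$ the stabilizer of $\chi$ acts semisimply on $V_\chi$, by \eqref{shapiro} and Theorem~\ref{BF}. So does its normal subgroup $N$. Hence the trace form is non-degenerate on the span of $N$ in $\End(V_\chi)$, and $x$ vanishes at $\chi$. By density $x=0$. So the $F$-span of $N$ is a semisimple algebra and the Zariski closure of $N$ is reductive.

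Let $W$ be a $G_L$-stable subspace of $\End^0(M_F)$ on which the trace form is non-degenerate. The orthogonal projection onto $W$ is fixed by $G_L$, so it is regular on $\cU$ by Lemma~\ref{nopoles}. Thus $W$ is the generic fibre of a direct summand. By Lemma~\ref{twosummands} we deduce two facts: such a subspace has dimension $0$ or at least $d$, and two such subspaces which are non-zero and orthogonal span $\End^0(M_F)$.

This applies to $\fh_F$, to its centre and to its centralizer $\mathfrak c$ in $\End^0(M_F)$, because these are Lie algebras of reductive subgroups of $\mathrm{SL}(M_F)$.
The centre has dimension less than $r$, and $r<d$ because $r\geq6$. So the centre is zero and $\fh_F$ is semisimple. It is non-zero by Lemma~\ref{infinite}.
The centralizer $\mathfrak c$ is orthogonal to $[\fh_F,\fh_F]=\fh_F$. If it were non-zero we would have $\End^0(M_F)=\fh_F\oplus\mathfrak c$, and $\fh_F$ would be a proper non-zero ideal of $\mathfrak{sl}_r$. So $\mathfrak c=0$ and the action is absolutely irreducible.

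If $\fh_F$ were not absolutely simple, then $M_F$ would become a tensor product over $\bar F$, with factors of dimensions $r_1,r_2\geq2$. This would give $\dim\fh_F\leq r_1^2+r_2^2-2\leq r^2/4+2<d$, which we have excluded.
\hfill $\square$\newline

We define $t_C(\nu)$ to be the trace of $\nu$ on $\fh$. It is a regular function on $\cU$, hence an element of $R$.

\begin{lem}\label{notranslation}
Let $\eta$ be a torsion character such that $t_C(\nu)(\chi\eta)=t_C(\nu)(\chi)$ for all $\chi$ and all $\nu$. Then $\eta=1$.
\end{lem}
\textit{Proof.}
Suppose that $\eta\neq1$ and let $\fh'$ be the pull-back of $\fh$ under the translation by $\eta$.
The representations $\fh_F$ and $\fh'_F$ of $N$ are absolutely irreducible and have the same trace. So there is a unique isomorphism of $F$-algebras $\End(\fh_F)\to\End(\fh'_F)$ which matches the images of each $\nu$.
By uniqueness it commutes with the stabilizer of $\eta$ in $G_L$. By Lemma~\ref{nopoles} this isomorphism and its inverse are regular outside $\{1,\eta^{-1}\}$.

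The bundle $\fh'$ is defined at the trivial character, so it is free over $\cU_0$. By transporting idempotents we find that $\fh$ is a sum of line bundles over $\cU_0$. Since $\fh$ is a direct summand of $\End^0(M)$, this contradicts Lemma~\ref{twosummands}.
\hfill $\square$\newline

\textit{Proof of Theorem~\ref{technical}.}
The second assertion holds by transport of structure.

For the first assertion, we claim that each of the following conditions holds for $\chi$ in a dense open subset of $\cU$:
\begin{enumerate}
\item[(a)] the fibre $\fh(\chi)$ is a simple Lie algebra which acts irreducibly on $V_\chi$, and $N$ acts irreducibly on $\fh(\chi)$;
\item[(b)] the image of $N$ in $\PGL(V_\chi)$ lies in an algebraic subgroup with Lie algebra $\fh(\chi)$;
\item[(c)] this image is infinite.
\end{enumerate}
Condition (a) follows from Lemma~\ref{generic}, because absolute irreducibility is an open condition by Burnside's Theorem.
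For (b), spread out the Zariski closure of $N$ in $\PGL(M_F)$ to a smooth closed subgroup scheme of $\PGL(M)$ over a dense open set.
For (c), by Jordan's Theorem there is $m>0$ such that the $m$-th powers commute in every finite subgroup of $\PGL_r(\Qlb)$. Since $\fh_F$ is not abelian, there are two elements of $N$ whose $m$-th powers do not commute in $\PGL(M_F)$. They do not commute over a dense open set either.

If the three conditions hold, the Lie algebra of the Zariski closure of $N$ in $\PGL(V_\chi)$ is a non-zero $N$-stable subspace of $\fh(\chi)$. So it equals $\fh(\chi)$, and if $\chi$ is torsion we get $\fh_\chi=\fh(\chi)$.
Hence the torsion characters which are not good are not dense. They form a $G_L$-stable set, so by Theorem~\ref{EK} they lie in finitely many proper torsion cosets. This gives the set $\Sigma$.

For the third assertion write $T'=T_{C'}$. The set $Z(C,C')$ is $G_L$-stable, so each component is a translate of some $Q^\perp$ by a torsion point, where $Q$ is a saturated submodule of $T\oplus T'$.
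If $Q\cap T\neq0$ the component lies over a proper torsion coset of $\cX(T)$.

Suppose that $Q\cap T=0$. Then the component maps onto $\cX(T)$. Moreover $Q$ embeds in $T'$, so it has rank at most $2g$.
If the projection $Q\to T$ were not surjective, there would be a torsion character $\eta\neq1$ with $(\eta,1)$ in $Q^\perp$. All $t_C(\nu)$ would be invariant under $\eta$, against Lemma~\ref{notranslation}.
So $Q\to T$ is bijective and $Q\cap T'=0$. By exchanging the two curves we see that $Q\to T'$ is also bijective.
Thus $Q=\{(x,-u(x))\}$ for an isomorphism $u:T\to T'$, and the component has the required form. Since $G_L$ permutes the finitely many components, an open subgroup preserves $Q$ and hence commutes with $u$.
\hfill $\square$

\section{Isomorphisms which commute with one Galois element}\label{random}

Let $C$ and $C'$ be projective curves over $\bar K$ of genus at least $4$.

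\begin{defi}
An isomorphism $\phi:\Delta_C\to\Delta_{C'}$ is \textit{$\sigma$-admissible} if it commutes with the outer action of $\sigma^k$ for some $k>0$.
A linear map $T_C\to T_{C'}$ is \textit{virtually equivariant} if it commutes with an open subgroup of $G_K$.
An isomorphism $\phi:\Delta_C\to\Delta_{C'}$ is \textit{of Tate type} if for every open subgroup $H$ of $\Delta_C$ the induced map $H^{\mathrm{ab}}\to\phi(H)^{\mathrm{ab}}$ is virtually equivariant.
\end{defi}

Here we use models of the curves and of their covers over finite extensions of $K$. The choice is irrelevant because two models agree over a larger finite extension.
The Main Theorem will be deduced from the following statement.

\begin{thm}\label{prol}
For almost all $\sigma$ in $G_K$ the following holds. Let $C$ and $C'$ be projective curves over $\bar K$ of genus at least $4$ and let $\phi:\Delta_C\to\Delta_{C'}$ be $\sigma$-admissible. Then there exists $\tau$ in $\gs$ such that $\tau_*\circ\phi$ is induced, up to an inner automorphism, by a $\bar K$-isomorphism $C\to\tau C'$.
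\end{thm}

We first treat the isomorphisms of Tate type. They include the inner automorphisms, and they are stable under composition, inversion, restriction to open subgroups and conjugation by $G_K$.

\begin{lem}\label{finiteorder}
An automorphism $\psi$ of $\Delta_C$ of Tate type acts on $T_C$ with finite order.
\end{lem}
\textit{Proof.}
Apply Theorem~\ref{technical}, taking for $A$ the Jacobian of $C$. Let $\chi$ be a torsion character such that $\chi$ and $\chi'=\chi\circ\psi^{-1}$ are good.
By \eqref{shapiro} the map $V_\chi\to V_{\chi'}$ induced by $\psi$ commutes with an open normal subgroup of $N$. This subgroup acts irreducibly, so by Schur's Lemma the map commutes with $N$ up to scalars.
Hence the $N$-modules $\fh_\chi$ and $\fh_{\chi'}$ are isomorphic and $(\chi,\chi')$ lies in $Z(C,C)$.

By density $Z(C,C)$ contains the whole graph $\chi=\chi'\circ\psi$. So $\psi$ acts on $T_C$ as one of the finitely many isomorphisms $u$ attached to the components of $Z(C,C)$. The same is true for all powers of $\psi$.
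\hfill $\square$

\begin{lem}\label{inner}
An automorphism $\psi$ of $\Delta_C$ of Tate type which is trivial on $T_C$ is inner.
\end{lem}
\textit{Proof.}
The automorphism $\psi$ acts $\Lambda$-linearly on $M$. For every good $\chi$ it commutes on $V_\chi$ with an open subgroup of $N$, so it acts as a scalar.
The good characters are dense, $M$ is finitely generated and torsion-free, and $\Lambda$ is normal. Hence $\psi$ acts on $M$ as an element $w$ of $\Lambda$.

The second graded piece of the lower central series of $\Delta$ is a non-zero torsion-free quotient of $M$, on which $T$ and $\psi$ act trivially. So $w(1)=1$. In particular every value of $w$ is a principal unit.
By Lemma~\ref{finiteorder} for the curves $C_n$ and by \eqref{shapiro}, we deduce that $w(\chi)$ is a root of unity of $\ell$-power order for every torsion character $\chi$.

Let $B=T/\ell^nT$ and let $\sum w_b\,b$ be the image of $w$ in $\Z_\ell[B]$. By Fourier inversion $|B|w_b$ lies in $\Q_\ell\cap\Z[\mu_{\ell^\infty}]=\Z$. Since $w_b$ is in $\Z_\ell$, it is a rational integer. Parseval's identity gives $\sum w_b^2=1$, and we know that $\sum w_b=1$.
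So the image of $w$ is an element of $B$. As $n$ is arbitrary, $w$ is an element of $T$.

Thus, after composing $\psi$ with an inner automorphism, it is trivial on $M$. By \eqref{shapiro} it is then trivial on the abelianization of the Frattini subgroup $\Delta_1$, and we can repeat the argument for the curve $C_1$.
By induction, for every term $H$ of the Frattini series of $\Delta$, the composition of $\psi$ with some inner automorphism is trivial on $H^{\mathrm{ab}}$.
The group $\Delta/H$ acts faithfully on $H^{\mathrm{ab}}$, so this composition is also trivial on $\Delta/H$. These subgroups $H$ have trivial intersection, and $\psi$ is inner by compactness.
\hfill $\square$

\begin{prop}\label{tatetype}
An isomorphism $\phi:\Delta_C\to\Delta_{C'}$ of Tate type is induced, up to an inner automorphism, by a $\bar K$-isomorphism $C\to C'$.
\end{prop}
\textit{Proof.}
Choose $L$ such that the pointed curves are defined over $L$ and the map $T_C\to T_{C'}$ commutes with $G_L$.
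For $\tau$ in $G_L$ the automorphism $\phi^{-1}\tau_*\phi\,\tau_*^{-1}$ is of Tate type and is trivial on $T_C$. It is inner by Lemma~\ref{inner}. So we can apply Theorem~\ref{mochizuki}.
\hfill $\square$\newline

Now we use the Haar measure. Suppose that $C$ and $C'$ have the same genus. Choose a finite Galois extension $L$ of $K$ over which both pointed curves are defined, and let $A$ be the product of the Jacobians of all their conjugates. Then $N$ is normal in $G_K$.

\begin{lem}\label{measure}
Let $\chi$ and $\chi'$ be good characters of $T_C$ and $T_{C'}$. Let $G_1\subseteq G_L$ be an open normal subgroup of $G_K$ which contains $N$ and fixes $\chi$ and $\chi'$.
For almost all $\sigma$ in $G_K$ the following holds: if for some $k>0$ the element $\sigma^k$ lies in $G_1$ and has the same characteristic polynomial on $V_\chi$ and on $V_{\chi'}$, then there is an integer $j$ such that $(\chi,\chi'\circ\sigma_*^{-j})$ lies in $Z(C,\sigma^jC')$.
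\end{lem}
\textit{Proof.}
By Theorem~\ref{technical} the conclusion says that the irreducible $N$-module $\fh_\chi$ is isomorphic to the twist of $\fh_{\chi'}$ by $\nu\mapsto\sigma^{-j}\nu\sigma^j$ for some $j$. This only depends on the coset $N\sigma$, and so does the condition that $\sigma^k$ lies in $G_1$.
Fix $k$ and $\sigma$ such that $\sigma^k$ lies in $G_1$ and the conclusion fails. By Fubini's Theorem it suffices to show that for almost all $\nu$ in $N$ the characteristic polynomials of $(\nu\sigma)^k$ on $V_\chi$ and on $V_{\chi'}$ are different.

Let $I$ and $I'$ be the representations of $\gs G_1$ induced from the representations $V_\chi$ and $V_{\chi'}$ of $G_1$.
The space $I$ is the direct sum of the translates of $V_\chi$ under the powers of $\nu\sigma$. So the characteristic polynomial of $(\nu\sigma)^k$ on $I$ is the one on $V_\chi$ raised to the index of $G_1$ in $\gs G_1$, and similarly for $I'$.

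Let $\mathbf H$ be the Zariski closure of $N$ in $\GL(I)\times\GL(I')$. It is reductive and normalized by $\sigma$. Let $\mathbf S$ be the derived group of the identity component of the kernel of $\mathbf H\to\GL(I')$.
The derived Lie algebra of $\mathbf H$ maps onto $\fh_\chi$. If $\mathbf S$ were trivial, this Lie algebra would embed into a direct sum of twists of $\fh_{\chi'}$, and the conclusion would hold. So $\mathbf S$ is a non-trivial connected semisimple group, which acts faithfully on $I$ and is normalized by $\mathbf H$ and by $\sigma$.

Let $\mathbf W$ be the closed set of the points $x$ of $\mathbf H$ such that $(x\sigma)^k$ has the same characteristic polynomial on $I$ and on $I'$. We claim that $\mathbf W$ contains no connected component of $\mathbf H$.
Given $x$ in $\mathbf H$, multiply it on the left by a point of $\mathbf S$ so that $x\sigma$ normalizes a Borel subgroup of $\mathbf S$ and a maximal torus in it. Then $x\sigma$ commutes with the non-trivial cocharacter $\mu$ given by the sum of the positive coroots.
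Hence
$$\bigl(\mu(z)\,x\sigma\bigr)^k=\mu(z)^k(x\sigma)^k .$$
As $z$ varies, the characteristic polynomial of this element is constant on $I'$ and is not constant on $I$. This proves the claim.

The image of $N$ in $\mathbf H$ is a compact $\ell$-adic Lie group, and the Zariski closure of each of its non-empty open subsets contains a component of $\mathbf H$. So $\mathbf W$ meets it in an analytic subset with empty interior, which has measure zero.
\hfill $\square$\newline

There are only countably many pointed curves over $\bar K$, and each has countably many torsion characters. So almost every $\sigma$ satisfies the assertion of Lemma~\ref{measure} for all choices of the data, as well as the assertion of Lemma~\ref{eigenvalues}. For the rest of the section we fix such a $\sigma$.

\begin{lem}\label{onhomology}
Let $\phi:\Delta_C\to\Delta_{C'}$ be $\sigma$-admissible. Then there exists $\tau$ in $\gs$ such that $\tau_*\phi:T_C\to T_{\tau C'}$ is virtually equivariant.
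\end{lem}
\textit{Proof.}
Write $T=T_C$. As $\tau$ varies in $\gs$ we get only finitely many curves $\tau C'$. So the sets $Z(C,\tau C')$ provide finitely many proper torsion cosets of $\cX(T)$ and finitely many pairs $(\eta,u)$. Let $\ell^e$ be a common multiple of the orders of the characters $\eta$.
Call $\mathcal B$ the compact set of the automorphisms $(\tau_*\phi)^{-1}u$ of $T$, where $\tau$ is in $\gs$ and $u$ is attached to a component of $Z(C,\tau C')$. It suffices to show that $\mathcal B$ contains the identity.

Choose a finite subset $\Sigma$ of $T\setminus\{0\}$ with the following property: if a torsion character $\chi$ is non-trivial on each element of $\Sigma$, then it lies in none of the above cosets and both $\chi$ and $\chi'=\chi\circ\phi^{-1}$ are good.
Take such a $\chi$. The map $\phi$ induces an isomorphism $V_\chi\to V_{\chi'}$. Inner automorphisms act on these spaces as roots of unity, so this isomorphism commutes with $\sigma^k$ for some $k>0$.
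By Lemma~\ref{measure} and Theorem~\ref{technical} there is $\beta$ in $\mathcal B$ such that $\chi^{\ell^e}=\chi^{\ell^e}\circ\beta$.

Let $\lambda:T\to\Z_\ell$ be a linear form which vanishes on no element of $\Sigma$. Let $\zeta$ be a root of unity of order $\ell^n$, with $n$ large, and apply the above to $\chi(x)=\zeta^{\lambda(x)}$. We find $\beta$ in $\mathcal B$ such that $\lambda\circ\beta\equiv\lambda\pmod{\ell^{n-e}}$. By compactness there is $\beta$ in $\mathcal B$ such that
\begin{equation}\label{fixedform}
\lambda\circ\beta=\lambda .
\end{equation}

Choose $k>0$ such that $\rho=\sigma^k$ lies in $G_L$, acts trivially on $T/\ell^2T$, and commutes with $\phi:T\to T_{C'}$ and with all the maps $u$.
Every element of $\mathcal B$ has the form $\beta=\rho^{-b}\beta_0$, where $b$ is in $\Z_\ell$ and $\beta_0$ is one of the finitely many automorphisms $(\sigma_*^j\phi)^{-1}u$ with $0\leq j<k$. Each $\beta_0$ commutes with $\rho$.

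Fix an eigenvalue $\alpha$ of $\rho$ on $T\otimes\Qlb$ and suppose that $\lambda$ is non-zero on its generalized eigenspace. Then \eqref{fixedform} shows that $\beta$ has the eigenvalue $1$ on this space, so $\alpha^b$ is an eigenvalue of $\beta_0$.
By Lemma~\ref{eigenvalues} the map $b\mapsto\alpha^b$ is injective on $\Z_\ell$. So $\beta$ lies in a finite subset $\mathcal B_0$ of $\mathcal B$ which does not depend on $\lambda$.

We have shown that, outside finitely many proper subspaces, every linear form on $T$ is fixed by some element of $\mathcal B_0$. A vector space over $\Q_\ell$ is not a finite union of proper subspaces, so $\mathcal B_0$ contains the identity.
\hfill $\square$\newline

\textit{Proof of Theorem~\ref{prol}.}
Let $H$ be an open subgroup of $\Delta_C$. We check that the restriction $H\to\phi(H)$ is $\sigma$-admissible.
There are a positive power $\rho$ of $\sigma$ and an element $\gamma$ of $\Delta_{C'}$ such that $\phi\rho_*\phi^{-1}$ is the conjugation by $\gamma\rho$ in $\Delta_{C'}\rtimes\langle\rho\rangle$. Write $(\gamma\rho)^n=\gamma_n\rho^n$. If $n$ is sufficiently divisible, then $\rho^n$ preserves $H$ and $\phi(H)$, and $\gamma_n$ lies in $\phi(H)$. This is what we need.

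Call $S_H$ the set of the elements $\tau$ of $\gs$ such that $\tau_*\phi$ is virtually equivariant on $H^{\mathrm{ab}}$. It is non-empty by Lemma~\ref{onhomology}, applied to the covers which correspond to $H$ and $\phi(H)$.
It is also closed. Indeed, on a coset of a small open subgroup of $\gs$ the target of $\tau_*\phi$ is a fixed Tate module, the map depends continuously on $\tau$, and the virtually equivariant maps form a $\Z_\ell$-submodule of the module of all linear maps.

If $H_1$ is an open subgroup of $H$, then the image of $H_1^{\mathrm{ab}}$ in $H^{\mathrm{ab}}$ has finite index, so $S_{H_1}\subseteq S_H$.
By compactness some $\tau$ lies in all the sets $S_H$. Then $\tau_*\phi$ is of Tate type and Proposition~\ref{tatetype} applies.
\hfill $\square$

\section{The proof of the Main Theorem and two corollaries}\label{sectioncorollaries}

From now on $\sigma$ satisfies the assertions of Lemma~\ref{eigenvalues} and of Theorem~\ref{prol} for every prime $\ell$. This is the case for almost all $\sigma$.
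Since $\varepsilon_\ell(\sigma)$ has infinite order for every $\ell$, the group $\gs=G_{K_\sigma}$ is isomorphic to $\hat\Z$. Moreover an element $\tau$ of $\gs$ is trivial as soon as $\varepsilon_\ell(\tau)$ has finite order for every $\ell$.

Let $X$ be a hyperbolic curve over $K_\sigma$ and write $\Gamma_X$ for its geometric fundamental group. The space $\Gamma_X^{\mathrm{ab}}\otimes_{\hat\Z}\Q_\ell$ is an extension of the rational Tate module of the Jacobian of the compactification by a subspace coming from the points at infinity. On this subspace $\gs$ acts as $\varepsilon_\ell$ times a subquotient of a permutation representation. So the determinant of $\tau\in\gs$ on the whole space is
\begin{equation}\label{determinant}
\pm\,\varepsilon_\ell(\tau)^{d_X},\qquad\text{where }d_X=g+\max(n-1,0)>0 .
\end{equation}

\begin{lem}\label{absolute}
Let $X$ and $Y$ be hyperbolic curves over $K_\sigma$. Every isomorphism $\Phi:\pi_1(X)\to\pi_1(Y)$ maps $\Gamma_X$ onto $\Gamma_Y$ and induces the identity of $\gs$.
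\end{lem}
\textit{Proof.}
By Lemma~\ref{eigenvalues} the number $1$ is not an eigenvalue of $\sigma$ on $\Gamma_X^{\mathrm{ab}}\otimes_{\hat\Z}\Q_\ell$. So every continuous homomorphism $\pi_1(X)\to\Z_\ell$ is trivial on $\Gamma_X$. Hence $\Gamma_X$ is the intersection of the kernels of these homomorphisms as $\ell$ varies, and $\Phi(\Gamma_X)=\Gamma_Y$.

The induced automorphism of $\gs$ sends $\sigma$ to $\sigma^c$ for some $c$ in $\hat\Z^*$. By \eqref{determinant} we have $d_X=c\,d_Y$ in every $\Z_\ell$. So $c$ is a positive rational number which is a unit at every prime, and $c=1$.
\hfill $\square$\newline

In the next lemma we detect the points at infinity by means of weights and of the Riemann--Hurwitz formula, as in \cite{Nakamura} and \cite{Tamagawa}.

\begin{lem}\label{compactify}
Let $\Phi$ be as above and let $H$ be an open subgroup of $\Gamma_X$. Call $C$ and $C'$ the smooth compactifications of the covers of $X_{\bar K}$ and $Y_{\bar K}$ which correspond to $H$ and $\Phi(H)$. Then $C$ and $C'$ have the same genus. If it is at least $4$, then $\Phi$ induces a $\sigma$-admissible isomorphism $\Delta_C\to\Delta_{C'}$.
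\end{lem}
\textit{Proof.}
Choose an element $s$ of $\pi_1(X)$ which normalizes $H$ and lies over $\sigma^k$ for some $k>0$. By Lemma~\ref{absolute} also $\Phi(s)$ lies over $\sigma^k$. These two elements define models of the two covers over the fixed field of $\sigma^k$, and conjugation by them gives the outer action of $\sigma^k$.

By Lemma~\ref{eigenvalues}, twice the genus of $C$ is the number of the eigenvalues $\alpha$ of $s$ on $H^{\mathrm{ab}}\otimes_{\hat\Z}\Q_\ell$ such that $\alpha/\varepsilon_\ell(\sigma)^k$ is not a root of unity. So $C$ and $C'$ have the same genus.
This also holds for all open subgroups of $H$. By the Riemann--Hurwitz formula $\Phi$ matches the subgroups which correspond to \'etale covers of $C$ with those which correspond to \'etale covers of $C'$.
Hence $\Phi$ induces an isomorphism $\Delta_C\to\Delta_{C'}$, and it carries the action of $s$ to that of $\Phi(s)$.
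\hfill $\square$\newline

\textit{Proof of the Main Theorem.}
We first prove the surjectivity. Let $\Phi:\pi_1(X)\to\pi_1(Y)$ be an isomorphism. Let $H$ be an open subgroup of $\Gamma_X$ which is normal in $\pi_1(X)$, and let $C$ and $C'$ be as in Lemma~\ref{compactify}.
Because the curves are hyperbolic, for all sufficiently small $H$ the genus of $C$ is at least $4$ and the two covers are ramified over every point at infinity of $X$ and of $Y$. We only consider such $H$.

Apply Theorem~\ref{prol} and compose the resulting isomorphism with the canonical isomorphism of schemes $\tau C'\to C'$. We get an isomorphism of $K_\sigma$-schemes $f:C\to C'$ which induces the same map $T_C\to T_{C'}$ as $\Phi$.

The groups $\pi_1(X)/H$ and $\pi_1(Y)/\Phi(H)$ act on the $K_\sigma$-schemes $C$ and $C'$. Let $\gamma$ be in $\pi_1(X)$.
The automorphisms $f\gamma f^{-1}$ and $\Phi(\gamma)$ of $C'$ act in the same way on $T_{C'}$. They also act in the same way on the field of constants $\bar K$, by Lemma~\ref{absolute} and because $\gs$ is abelian.
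So they differ by a $\bar K$-automorphism which is trivial on $T_{C'}$, and therefore they are equal.

The points of $C$ over the points at infinity of $X$ are those with a non-trivial stabilizer in $\Gamma_X/H$, and similarly for $C'$. So $f$ restricts to a $\Phi$-equivariant isomorphism between the Galois covers of $X$ and $Y$.
It descends to a $K_\sigma$-isomorphism $f_H:X\to Y$ which induces $\Phi$ modulo $\Phi(H)$, up to an inner automorphism.
The set $\Isom_{K_\sigma}(X,Y)$ is finite, so one of its elements has this property for arbitrarily small $H$. By the compactness of $\pi_1(Y)$ it induces $\Phi$ up to an inner automorphism.

Now we prove the injectivity. Let $f$ be a $K_\sigma$-automorphism of $X$ which induces an inner automorphism of $\pi_1(X)$. Then $f$ has a lift $\tilde f$ to the universal cover which commutes with $\pi_1(X)$. Call $\tau\in\gs$ the automorphism of $\bar K$ induced by $\tilde f$.
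If $m$ is the order of $f$, then $\tilde f^m$ is a central element of $\pi_1(X)$. By \eqref{determinant} the number $\varepsilon_\ell(\tau)$ has finite order for every $\ell$, so $\tau=1$.
Thus $\tilde f$ induces a $\bar K$-automorphism of $C$ which is trivial on $T_C$. This automorphism is the identity, and so is $f$.
\hfill $\square$

\begin{cor}\label{centralizer}
Let $K$ be a finitely generated field of characteristic zero. For almost all $\sigma$ in $G_K$ the following holds: for every hyperbolic curve $X$ over $K_\sigma$ the natural map identifies $\Aut_{K_\sigma}(X)\times\gs$ with the centralizer of $\sigma$ in $\Out(\Gamma_X)$.
\end{cor}
\textit{Proof.}
The group $\Gamma_X$ has trivial centre, so $\pi_1(X)$ is the fibre product of $\Aut(\Gamma_X)$ and $\gs$ over $\Out(\Gamma_X)$. Hence an automorphism of $\Gamma_X$ whose class commutes with $\sigma$ extends uniquely to an automorphism of $\pi_1(X)$ over $\gs$.
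By the Main Theorem the extension comes from an automorphism of $X$, up to conjugation by an element of $\pi_1(X)$. This proves the surjectivity.

If a pair $(f,\tau)$ has trivial image, then $f$ induces an inner automorphism of $\pi_1(X)$. So $f$ is the identity by the Main Theorem, and $\tau=1$ by \eqref{determinant}.
\hfill $\square$

\begin{cor}\label{GT}
For almost all $\sigma$ in $G_\Q$ the centralizer of $\sigma$ in the profinite Grothendieck--Teichm\"uller group $\widehat{GT}$ is $\gs$.
\end{cor}
\textit{Proof.}
Let $X=\mathbb P^1\setminus\{0,1,\infty\}$. The group $\widehat{GT}$ embeds in $\Out(\Gamma_X)$ compatibly with the action of $G_\Q$, and it preserves the conjugacy class of the inertia groups at $0$ and that of the inertia groups at $1$ (see \cite{IharaGT}). A non-trivial automorphism of $X$ moves $0$ or $1$. So the assertion follows from Corollary~\ref{centralizer}.
\hfill $\square$

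\end{document}
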